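\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\diag}{\mathrm{diag}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\og}{\overline{g}}
\newcommand{\oI}{\overline{I}}
\newcommand{\op}{\overline{p}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Asymptotic Gaussianity of the Mutual Information for IRS-aided MIMO Systems: Why Two Moments of the Determinant Suffice}
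\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The outage analysis of multiple-input-multiple-output (MIMO) systems aided by an intelligent reflecting surface (IRS) rests on a central limit theorem (CLT) of Zhang, Yu, and Song for the mutual information (MI) of a product of two correlated Gaussian matrices. The existing proofs obtain the mean and the variance from first- and second-order approximations of resolvents. In this paper, we give a short proof of the same theorem, under the same assumptions, that uses no such approximation. We first show from two derivative bounds that the logarithm of the moment generating function of the MI is asymptotically quadratic. A quadratic that vanishes at the origin is fixed by its values at $1$ and $-1$, so it remains to find the expectations of a determinant and of its reciprocal. Both reduce exactly to expectations over independent scalar random variables, and classical limit theorems evaluate them. The argument delivers the centering and the variance together, and it puts the variance in a form that is symmetric in the three correlation matrices.
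\end{abstract}

\section{Introduction}
An intelligent reflecting surface (IRS) connects a transmitter to a receiver through a cascade of two fading channels. With multiple antennas at both ends, the effective channel is a product of two correlated Gaussian matrices, as in the double-scattering model. The outage probability of such a multiple-input-multiple-output (MIMO) link is the distribution function of its mutual information (MI), so a central limit theorem (CLT) with explicit parameters gives a closed-form outage approximation.

For single-hop correlated channels, the mean and the variance of the MI were derived by the replica method in~\cite{moustakas}, and the CLT was proved in~\cite{hachem}. For two-hop channels, the MI per antenna was determined in~\cite{hoydis}, a replica analysis of relay channels was given in~\cite{wagner}, and the uncorrelated product channel was treated by free probability in~\cite{zheng}.

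The CLT for general correlations is due to Zhang, Yu, and Song~\cite[Theorem 2]{zys}. Their proof conditions on one hop and applies the single-hop CLT of~\cite{hachem}. It then treats the conditional mean by a martingale decomposition, approximates traces containing two resolvents, and takes the centering from earlier work. A second proof was given by Zhang and Song~\cite{zs}, who applied Gaussian integration by parts to the resolvent in separate first- and second-order analyses and obtained $O(1/N)$ convergence rates. That method was extended to noisy relays in~\cite{zhuang}. In these proofs, most of the effort goes into identifying the mean and the variance.

In this paper, we obtain both parameters from one observation. If the MI $I$ is nearly Gaussian in the sense of exponential moments, then
\begin{equation}
\label{idea}
\log\E e^{\pm I}=\pm\E I+\tfrac12\Var(I)+o(1).
\end{equation}
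Since $e^{I}$ is a determinant, the two left-hand sides have exact scalar expressions, and~(\ref{idea}) is a pair of linear equations for the two unknowns.

\subsection{Contributions}
\begin{itemize}
\item[1)] We prove~\cite[Theorem 2]{zys} in full, including the centering. The proof needs no resolvent approximation, no stability analysis of fixed-point equations, no martingale, and no single-hop CLT. Apart from classical scalar probability, it quotes only four standard facts on Gaussian vectors, which are stated in Appendix~\ref{app_tools}.
\item[2)] We show that the variance equals $-\log(1-q_1q_2-q_1q_3-q_2q_3+2q_1q_2q_3)+O(1/N)$, with one number $q_j\in(0,1)$ for each correlation matrix. This expression arises as the determinant in a three-dimensional Gaussian integral.
\end{itemize}

Several ingredients are known. The argument for the Gaussian shape is a moment generating function version of Chatterjee's second-order Poincar\'e inequality~\cite{chatterjee}. The expected determinant was expanded in principal minors by Shin and Lee~\cite{shin} to bound the ergodic capacity. The factorization of the norm of a Gaussian product applied to a vector is classical; see, e.g.,~\cite{newman}. So is the reading of the coefficients of a real-rooted polynomial as Bernoulli-sum probabilities~\cite{pitman}. The closest idea is the replica method~\cite{moustakas,wagner}, which computes $\E e^{-\nu I}$ for positive integers $\nu$ and assumes a continuation to $\nu=0$. Here the continuation is replaced by a proof of~(\ref{idea}), after which $\nu=\pm1$ suffice. To our knowledge, the mean and the variance of the MI have not been identified in this way before.

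\subsection{Organization}
Section~\ref{sec_model} describes the channel. Section~\ref{sec_main} states the CLT and the symmetric form of its parameters, and Section~\ref{sec_con} concludes. The CLT is proved in Appendix~\ref{app_main}, and the preliminary results are collected in Appendix~\ref{app_pre}.

\textit{Notations}: We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $(\cdot)^H$ for the conjugate transpose. The $k$-th elementary symmetric polynomial in the eigenvalues of $\bA$ is $e_k(\bA)$. The standard Gaussian density and distribution function are $\varphi$ and $\Phi$, the arrow $\xrightarrow{\mathcal D}$ means convergence in distribution, and $\jmath=\sqrt{-1}$. Logarithms are natural. The positive constants $c$ and $C$ do not depend on the dimensions and may change from line to line. All estimates are for sufficiently large $N$.

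\section{System Model}
\label{sec_model}
\subsection{Channel Model}
As in~\cite{zys}, the link has $M$ transmit antennas, $L$ reflecting elements, and $N$ receive antennas. Its channel matrix is
\[
\bR_1^{\frac12}\bX\bT_1^{\frac12}\,\mathbf{\Psi}\,\bR_2^{\frac12}\bY\bT_2^{\frac12}.
\]
The correlation matrices $\bR_1,\bT_1,\bR_2,\bT_2$ are deterministic and positive semi-definite, and $\mathbf{\Psi}$ is a deterministic diagonal unitary matrix of phase shifts. The entries of $\bX\in\mathbb{C}^{N\times L}$ and $\bY\in\mathbb{C}^{L\times M}$ are independent, with laws $\mathcal{CN}(0,\frac1L)$ and $\mathcal{CN}(0,\frac1M)$, respectively.

Let $\bR$, $\bS$, and $\bT$ be the diagonal matrices of eigenvalues of $\bR_1$, $\bT_1^{1/2}\mathbf{\Psi}\bR_2\mathbf{\Psi}^H\bT_1^{1/2}$, and $\bT_2$. Diagonalize $\bR_1$ and $\bT_2$, and take a singular value decomposition of $\bT_1^{1/2}\mathbf{\Psi}\bR_2^{1/2}$. Since the laws of $\bX$ and $\bY$ are unitarily invariant, the singular values of the channel have the same joint law as those of
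\begin{equation}
\label{channel}
\bH=\bR^{\frac12}\bX\bS^{\frac12}\bY\bT^{\frac12}.
\end{equation}

\subsection{Mutual Information and Outage Probability}
For a fixed signal-to-noise ratio $\rho>0$ and a rate $R$, the MI and the outage probability are
\begin{equation}
I=\log\det(\bI_N+\rho\bH\bH^H),\qquad P_{out}(R)=\Prob(I<R).
\end{equation}

\section{Characterization of the MI}
\label{sec_main}
\subsection{Assumptions and Deterministic Quantities}
We let $N\to\infty$ under the assumptions of~\cite{zys}.

\textbf{A.1.} The ratios $M/L$ and $M/N$ stay bounded away from $0$ and $\infty$.

\textbf{A.2.} The spectral norms of $\bR_1,\bT_1,\bR_2,\bT_2$ stay bounded.

\textbf{A.3.} The quantities $\frac1M\Tr\bR_1$, $\frac1M\Tr\bT_1\mathbf{\Psi}\bR_2\mathbf{\Psi}^H$, and $\frac1M\Tr\bT_2$ stay bounded away from $0$.

Thus each of $\bR,\bS,\bT$ has norm at most $C$ and trace at least $cN$. These matrices may be singular, and their spectra need not converge.

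Let $(\delta,g,\og)$ be the positive solution of
\begin{equation}
\label{fixed}
\delta=\frac1L\Tr\bR\bQ_R,\qquad g=\frac1M\Tr\bS\bQ_S,\qquad \og=\frac1M\Tr\bT\bQ_T,
\end{equation}
where
\[
\bQ_R=\Big(\frac1\rho\bI_N+\frac{Mg\og}{L\delta}\bR\Big)^{-1},\quad
\bQ_S=\Big(\frac1\delta\bI_L+\og\bS\Big)^{-1},\quad
\bQ_T=(\bI_M+g\bT)^{-1}.
\]
Its existence and uniqueness are part of Lemma~\ref{lem_sym} below. With the symbols of Table~\ref{tab}, define
\begin{align}
\oI&=\log\det\Big(\bI_N+\frac{\rho Mg\og}{L\delta}\bR\Big)+\log\det(\bI_L+\delta\og\bS)+\log\det(\bI_M+g\bT)-2Mg\og,\label{mean}\\
V&=-\log(1-\gamma_R\Gamma_L)-\log(1-\gamma_S\gamma_T).\label{var}
\end{align}

\begin{table}[!ht]
\centering
\caption{Quantities in the Variance Formula.}
\label{tab}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{cc|cc|cc}
\toprule
Symbol&Value&Symbol&Value&Symbol&Value\\
\midrule
$\gamma_R$&$\frac1L\Tr\bR^2\bQ_R^2$&$\gamma_S$&$\frac1M\Tr\bS^2\bQ_S^2$&$\gamma_T$&$\frac1M\Tr\bT^2\bQ_T^2$\\
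$\gamma_{T,I}$&$\frac1M\Tr\bT\bQ_T^2$&$\psi_T$&$\frac1M\Tr\bT^2\bQ_T^4$&$\Delta_Y$&$1-\gamma_S\gamma_T$\\
$\Gamma$&$\frac{M}{L\delta^2}\big(\frac{\gamma_{T,I}^2\gamma_S}{\Delta_Y}+g^2\gamma_T\big)$&$\Gamma_L$&$\Gamma-\frac{\gamma_S\psi_T}{L\delta^2\Delta_Y}$&&\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Asymptotic Gaussianity of the MI}
\begin{theorem}
\label{thm}
(CLT for the MI, \cite[Theorem 2]{zys}) Under \textbf{A.1}--\textbf{A.3},
\begin{equation}
\frac{I-\oI}{\sqrt V}\xrightarrow[N\to\infty]{\mathcal D}\mathcal N(0,1).
\end{equation}
Moreover, $\E I-\oI\to0$, $\Var(I)-V\to0$, and $c\le V\le C$. The same conclusions hold with $\Gamma$ in place of $\Gamma_L$ in~(\ref{var}).
\end{theorem}
\begin{proof}
See Appendix~\ref{app_main}.
\end{proof}

\begin{remark}
Because $\Phi$ is continuous, Theorem~\ref{thm} gives $P_{out}(R)-\Phi((R-\oI)/\sqrt V)\to0$ uniformly in $R$. Like~\cite[Theorem 2]{zys}, it asserts no rate of convergence. We do not reprove the $O(1/N)$ rates for the mean and the variance obtained in~\cite{zs}.
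\end{remark}

\subsection{Symmetric Form of the Mean and Variance}
The proof treats the three correlation matrices alike. Write $(\bA_1,\bA_2,\bA_3)=(\bR,\bS,\bT)$, let $n_j$ be the size of $\bA_j$, and let $a_{ji}$ be its diagonal entries. Put $\alpha=\rho/(LM)$ and
\begin{equation}
\label{change}
\kappa=Mg\og,\qquad x_1=\frac{\rho\kappa}{L\delta},\qquad x_2=\delta\og,\qquad x_3=g,\qquad
p_{ji}=\frac{x_ja_{ji}}{1+x_ja_{ji}},\qquad q_j=\frac1\kappa\sum_ip_{ji}^2.
\end{equation}
In these variables,~(\ref{mean}) reads
\begin{equation}
\label{mean2}
e^{\oI}=e^{-2\kappa}\prod_{j=1}^3\det(\bI+x_j\bA_j).
\end{equation}
We also set
\begin{equation}
\label{Delta}
\Delta=1-q_1q_2-q_1q_3-q_2q_3+2q_1q_2q_3=\Big(1+\sum_{j=1}^3\frac{q_j}{1-q_j}\Big)\prod_{j=1}^3(1-q_j).
\end{equation}

\begin{lemma}
\label{lem_sym}
Under \textbf{A.1}--\textbf{A.3}, the following hold.
\begin{itemize}
\item[(a)] System~(\ref{fixed}) has exactly one positive solution, and it satisfies
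\begin{equation}
\label{sym}
\sum_ip_{ji}=\kappa\quad(j=1,2,3),\qquad x_1x_2x_3=\alpha\kappa^2.
\end{equation}
\item[(b)] There is a constant $\op\in(0,1)$ such that $p_{ji}\le\op$ and $c\le q_j\le\op$. Also, $cN\le\kappa\le CN$.
\item[(c)] We have $c\le-\log\Delta\le C$ and $V=-\log\Delta+O(1/N)$. With $\Gamma$ in place of $\Gamma_L$, the right-hand side of~(\ref{var}) equals $-\log\Delta$ exactly.
\end{itemize}
\end{lemma}
\begin{proof}
The lemma is deterministic and is verified in Appendix~\ref{app_sym}.
\end{proof}

\begin{remark}
For uncorrelated channels with $N=M$, we have $q_1=q_3=\frac{g}{1+g}$ and $q_2=\frac ML\frac{g}{1+g}$. Hence $\Delta=(1+g)^{-2}\big(1+2g-\frac{2Mg^2}{L(1+g)}\big)$, in agreement with the computation in~\cite[Appendix B]{zys}.
\end{remark}

\section{Conclusion}
\label{sec_con}
We proved the CLT for the MI of correlated IRS-aided MIMO channels from two moments of a determinant. Derivative bounds give the Gaussian shape, and the two moments then determine the mean and the variance. In this approach, the fixed-point equations are the conditions under which three independent scalar sums have a common mean $\kappa$.

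\appendices
\section{Proof of Theorem~\ref{thm}}
\label{app_main}
Let $F=I-\E I$, $v=\Var(I)$, and $m(s)=\E e^{sF}$. The proof has four steps, which we outline before giving the details.

\textit{Step 1:} Show that $v\le C$ and that, for every fixed $s_0$,
\begin{equation}
\label{shape}
m(s)=e^{s^2v/2}\big(1+O(1/N)\big)\quad\text{uniformly for complex }|s|\le s_0.
\end{equation}

\textit{Step 2:} Show that $\E e^{-(I-\oI)}=\Delta^{-1/2}+o(1)$.

\textit{Step 3:} Show that $\E e^{I-\oI}=\Delta^{-1/2}+o(1)$.

\textit{Step 4:} Solve for $\E I$ and $v$.

By Lemma~\ref{lem_sym}(b), $(q_1,q_2,q_3)$ stays in a compact subset of $(0,1)^3$. It therefore suffices to prove Steps 2 and 3 along subsequences on which each $q_j$ has a limit $q_j^*\in(0,1)$. We write $\Delta_*>0$ for the corresponding limit of $\Delta$.

\subsection*{Step 1: The Gaussian shape}
The real and imaginary parts of the entries of $\sqrt{2L}\,\bX$ and $\sqrt{2M}\,\bY$ form a standard Gaussian vector $\bu\in\mathbb{R}^d$, where $d=2L(N+M)\le CN^2$. We regard $I$ as a smooth function of $\bu$ and claim that
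\begin{equation}
\label{deriv}
\|\nabla I\|\le\frac CN\|\bu\|,\qquad \|\nabla^2I\|\le\frac CN\big(1+\|\bX\|^2+\|\bY\|^2\big).
\end{equation}
Let a dot denote the derivative in a fixed unit direction of $\mathbb{R}^d$. Then $\|\dot\bX\|_F,\|\dot\bY\|_F\le CN^{-1/2}$, and
\[
\dot\bH=\bR^{\frac12}\big(\dot\bX\bS^{\frac12}\bY+\bX\bS^{\frac12}\dot\bY\big)\bT^{\frac12},\qquad
\ddot\bH=2\bR^{\frac12}\dot\bX\bS^{\frac12}\dot\bY\bT^{\frac12}.
\]
With $\bK=\bI_N+\rho\bH\bH^H$, we have
\begin{align*}
\dot I&=2\rho\,\mathrm{Re}\Tr\bH^H\bK^{-1}\dot\bH,\\
\ddot I&=2\rho\,\mathrm{Re}\Tr\bH^H\bK^{-1}\ddot\bH+2\rho\|\bK^{-\frac12}\dot\bH\|_F^2-\rho^2\big\|\bK^{-\frac12}(\dot\bH\bH^H+\bH\dot\bH^H)\bK^{-\frac12}\big\|_F^2.
\end{align*}
Since $\|\bK^{-1/2}\|\le1$ and $\|\bK^{-1/2}\bH\|\le\rho^{-1/2}$, the Cauchy--Schwarz inequality for traces gives
\[
|\dot I|\le C\big(\|\dot\bX\|_F\|\bY\|_F+\|\bX\|_F\|\dot\bY\|_F\big),\qquad
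|\ddot I|\le C\big(\|\dot\bX\|_F\|\dot\bY\|_F+\|\dot\bH\|_F^2\big).
\]
Now~(\ref{deriv}) follows from $\|\bX\|_F,\|\bY\|_F\le CN^{-1/2}\|\bu\|$ and $\|\dot\bH\|_F\le CN^{-1/2}(\|\bX\|+\|\bY\|)$.

We next use the facts (G1)--(G4) of Appendix~\ref{app_tools}. Their growth conditions hold by~(\ref{deriv}) and because $0\le I\le N\log(1+\rho\|\bH\|^2)$, so that $e^{|sF|}$ is bounded by a polynomial in $\|\bu\|$ for fixed $N$ and $s$. In particular, $m$ is entire. By~(\ref{deriv}) and (G4),
\begin{equation}
\label{mom}
\E\|\nabla I\|^4\le C,\qquad \E\|\nabla^2I\|^4\le CN^{-4},
\end{equation}
and then $v\le C$ by (G1). For real $s$ in a bounded set, (G3) gives
\begin{equation}
\label{expbound}
m(s)\le\E e^{Cs^2\|\bu\|^2/N^2}=(1-2Cs^2/N^2)^{-d/2}=O(1).
\end{equation}

Let $\bu'$ be an independent copy of $\bu$, and put
\[
\bu_t=t\bu+\sqrt{1-t^2}\,\bu',\qquad \Lambda_t=\langle\nabla I(\bu_t),\nabla I(\bu)\rangle,\qquad \Lambda=\int_0^1\Lambda_t\,\mathrm{d}t.
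\]
Applying (G2) to the pairs $(I,I)$ and $(I,e^{sF})$ yields
\[
\E\Lambda=v,\qquad m'(s)=s\,\E[\Lambda e^{sF}].
\]
The gradient of $\Lambda_t$ with respect to $(\bu,\bu')$ has norm at most
\[
\|\nabla^2I(\bu_t)\|\,\|\nabla I(\bu)\|+\|\nabla I(\bu_t)\|\,\|\nabla^2I(\bu)\|.
\]
Since $\bu_t$ has the law of $\bu$, (G1), the Cauchy--Schwarz inequality, and~(\ref{mom}) give $\Var(\Lambda_t)\le CN^{-2}$ for all $t$. Hence $\Var(\Lambda)\le CN^{-2}$. Together with~(\ref{expbound}), this shows that for $|s|\le s_0$,
\[
|m'(s)-sv\,m(s)|=\big|s\,\E[(\Lambda-v)e^{sF}]\big|\le|s|\sqrt{\Var(\Lambda)\,m(2\,\mathrm{Re}\,s)}=O(1/N).
\]
Thus $e^{-s^2v/2}m(s)$ has derivative $O(1/N)$ on the disc $|s|\le s_0$. It equals $1$ at the origin, which proves~(\ref{shape}).

\subsection*{Step 2: The expected reciprocal of the determinant}
Let $\bw\sim\mathcal{CN}(0,\bI_M)$ be independent of $\bH$. The Gaussian integral gives
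\[
e^{-I}=\det(\bI_M+\rho\bH^H\bH)^{-1}=\E_{\bw}\,e^{-\rho\|\bH\bw\|^2}.
\]
For a fixed vector $\mathbf{z}$, the vector $\bY\mathbf{z}$ is distributed as $\|\mathbf{z}\|/\sqrt M$ times a standard complex Gaussian vector. The same holds for $\bX$, with $L$ in place of $M$. Using these two facts in turn in~(\ref{channel}), we obtain
\begin{equation}
\label{neg}
\E e^{-I}=\E e^{-\alpha\xi_1\xi_2\xi_3},\qquad \xi_j=\sum_ia_{ji}\epsilon_{ji},
\end{equation}
where the $\epsilon_{ji}$ are independent exponential variables with mean $1$.

Change the measure by the probability density $\prod_j\det(\bI+x_j\bA_j)e^{-x_j\xi_j}$. The $\epsilon_{ji}$ remain independent and exponential, with means $1/(1+x_ja_{ji})$. So the new law of $(x_j\xi_j)_j$ is the original law of $(Z_j)_j$, where $Z_j=\sum_ip_{ji}\epsilon_{ji}$. By~(\ref{mean2}) and~(\ref{sym}), identity~(\ref{neg}) becomes
\begin{equation}
\label{U}
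\E e^{-(I-\oI)}=\E e^{U},\qquad U=Z_1+Z_2+Z_3-\frac{Z_1Z_2Z_3}{\kappa^2}-2\kappa.
\end{equation}
The $Z_j$ are independent, with mean $\kappa$ and variance $\kappa q_j$. Since $\sum_ip_{ji}^3\le\kappa\to\infty$, Lyapunov's CLT gives $W_j=(Z_j-\kappa)/\sqrt\kappa\xrightarrow{\mathcal D}\mathcal N(0,q_j^*)$. On substituting $Z_j=\kappa+\sqrt\kappa\,W_j$, the constant and linear terms of $U$ cancel:
\[
U=-W_1W_2-W_1W_3-W_2W_3-\kappa^{-1/2}W_1W_2W_3.
\]
Therefore $U\xrightarrow{\mathcal D}U_*=-\frac12\mathbf{z}^T(\mathbf{J}-\bI_3)\mathbf{z}$. Here $\mathbf{J}$ is the $3\times3$ all-ones matrix, $\mathbf{z}\sim\mathcal N(0,\mathbf{D})$, and $\mathbf{D}=\diag(q_1^*,q_2^*,q_3^*)$. The matrix $\mathbf{D}^{-1}-\bI_3+\mathbf{J}$ is positive definite because $q_j^*<1$, so
\[
\E e^{U_*}=\det\begin{pmatrix}1&q_1^*&q_1^*\\ q_2^*&1&q_2^*\\ q_3^*&q_3^*&1\end{pmatrix}^{-1/2}=\Delta_*^{-1/2}.
\]

It remains to check that $e^U$ is uniformly integrable. Put $h(y)=y-1-\log y$. The inequality $y_1y_2y_3\ge1+\sum_j\log y_j$, applied with $y_j=Z_j/\kappa$, gives
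\begin{equation}
\label{dom}
U\le\sum_{j=1}^3\kappa h(Z_j/\kappa).
\end{equation}
For real $t<1/\op$, the function $p\mapsto-\log(1-tp)$ is convex on $[0,\op]$ and vanishes at $0$. Hence
\[
\log\E e^{tZ_j}=-\sum_i\log(1-tp_{ji})\le-\frac{\kappa}{\op}\log(1-t\op).
\]
Chernoff's bound with $t=(1-1/y)/\op$ now shows that $e^{-\kappa h(y)/\op}$ bounds $\Prob(Z_j\ge\kappa y)$ for $y\ge1$ and bounds $\Prob(Z_j\le\kappa y)$ for $0<y\le1$. As $h$ decreases on $(0,1]$ and increases on $[1,\infty)$, it follows that
\[
\Prob\big(\kappa h(Z_j/\kappa)\ge b\big)\le2e^{-b/\op}\qquad(b\ge0).
\]
Fix $\beta\in(1,1/\op)$. The three terms in~(\ref{dom}) are independent, so $\E e^{\beta U}\le C$. Thus $\E e^U\to\Delta_*^{-1/2}$, as required.

\subsection*{Step 3: The expected determinant}
For index sets $\mathcal A,\mathcal B,\mathcal C$ of a common size $k$, the principal minor expansion and the Cauchy--Binet formula give
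\begin{align*}
e^I&=\sum_{k\ge0}\rho^k\sum_{\mathcal A,\mathcal C}|\det\bH_{\mathcal A\mathcal C}|^2,\\
\det\bH_{\mathcal A\mathcal C}&=\sum_{\mathcal B}\big(\det\bR_{\mathcal A\mathcal A}\det\bS_{\mathcal B\mathcal B}\det\bT_{\mathcal C\mathcal C}\big)^{\frac12}\det\bX_{\mathcal A\mathcal B}\det\bY_{\mathcal B\mathcal C}.
\end{align*}
Terms with different $\mathcal B$ are orthogonal, since one of them is linear in a centered column of $\bX$ that the other does not involve. Also, $\E|\det\bX_{\mathcal A\mathcal B}|^2=k!/L^k$ and $\E|\det\bY_{\mathcal B\mathcal C}|^2=k!/M^k$. Hence, as in~\cite{shin},
\begin{equation}
\label{pos}
\E e^{I}=\sum_{k\ge0}\alpha^k(k!)^2e_k(\bA_1)e_k(\bA_2)e_k(\bA_3).
\end{equation}

Let $B_j$ be a sum of independent Bernoulli variables with parameters $p_{ji}$, $1\le i\le n_j$. It has mean $\kappa$ and variance $\kappa(1-q_j)$. Let $\Pi$ be a Poisson variable with mean $\kappa$. Then
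\[
\Prob(B_j=k)=\frac{x_j^ke_k(\bA_j)}{\det(\bI+x_j\bA_j)},\qquad \Prob(\Pi=k)=\frac{e^{-\kappa}\kappa^k}{k!}.
\]
By~(\ref{mean2}) and~(\ref{sym}), identity~(\ref{pos}) becomes
\begin{equation}
\label{ratio}
\E e^{I-\oI}=\sum_{k\ge0}\frac{\prod_j\Prob(B_j=k)}{\Prob(\Pi=k)^2}=\E\prod_{j=1}^3\ell_j(\Pi),\qquad
\ell_j(k)=\frac{\Prob(B_j=k)}{\Prob(\Pi=k)}.
\end{equation}
We evaluate this with the following classical lemma, which is proved in Appendix~\ref{app_llt}.

\begin{lemma}
\label{lem_llt}
Let $B$ be a finite sum of independent Bernoulli variables, with mean $\mu$ and variance $\nu>0$. Then $\Prob(B=k)\le\nu^{-1/2}$ for every integer $k$. Along any sequence of such sums with $\nu\to\infty$,
\[
\sup_k\Big|\sqrt\nu\,\Prob(B=k)-\varphi\Big(\frac{k-\mu}{\sqrt\nu}\Big)\Big|\to0.
\]
\end{lemma}

We first show that $\ell_j\le C$. (The sharper bound $\ell_j\le(1-\op)^{-1}$ is proved in~\cite{dw}, but we do not need it.) Clearly $\ell_j(0)=\prod_i(1-p_{ji})e^{p_{ji}}\le1$, and $\ell_j(k)=0$ for $k>n_j$. For $1\le k\le n_j$, put $r=k/\kappa\le C$. Let $\widetilde B$ be the Bernoulli sum with parameters $rp_{ji}/(1-p_{ji}+rp_{ji})$. Its variance is
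\[
\sum_i\frac{rp_{ji}(1-p_{ji})}{(1-p_{ji}+rp_{ji})^2}\ge\frac{k(1-q_j)}{\max(1,r)^2}\ge ck.
\]
Lemma~\ref{lem_llt} and Stirling's formula therefore give
\[
\Prob(B_j=k)=r^{-k}\,\Prob(\widetilde B=k)\prod_i\big(1+(r-1)p_{ji}\big)\le\frac{Cr^{-k}e^{k-\kappa}}{\sqrt k}\le C\,\Prob(\Pi=k).
\]

Next let $k=\kappa+y\sqrt\kappa$. Uniformly for bounded $y$, Stirling's formula gives $\sqrt\kappa\,\Prob(\Pi=k)=\varphi(y)+o(1)$, and so, by Lemma~\ref{lem_llt},
\[
\ell_j(k)=\frac{1}{\sqrt{1-q_j^*}}\exp\Big(-\frac{q_j^*\,y^2}{2(1-q_j^*)}\Big)+o(1).
\]
Since $(\Pi-\kappa)/\sqrt\kappa\xrightarrow{\mathcal D}\mathcal N(0,1)$ and the $\ell_j$ are uniformly bounded,~(\ref{ratio}) yields
\[
\E e^{I-\oI}\to\prod_{j=1}^3(1-q_j^*)^{-\frac12}\int_{\mathbb R}\exp\Big(-\frac{y^2}{2}\sum_{j=1}^3\frac{q_j^*}{1-q_j^*}\Big)\varphi(y)\,\mathrm{d}y=\Delta_*^{-1/2}.
\]
The last equality is the second form of~(\ref{Delta}).

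\subsection*{Step 4: The mean, the variance, and the limit law}
Take $s=\pm1$ in~(\ref{shape}) and compare with Steps 2 and 3. By Lemma~\ref{lem_sym}(c), for both signs,
\[
\pm(\E I-\oI)+\frac v2=-\frac12\log\Delta+o(1)=\frac V2+o(1).
\]
Subtracting and adding the two equations gives $\E I-\oI\to0$ and $v-V\to0$. The same lemma gives $c\le V\le C$. So for real $t$,~(\ref{shape}) with $s=\jmath t/\sqrt V$ shows that
\[
\E e^{\jmath t(I-\oI)/\sqrt V}=e^{\jmath t(\E I-\oI)/\sqrt V}\,m\big(\jmath t/\sqrt V\big)\to e^{-t^2/2}.
\]
L\'evy's continuity theorem gives the CLT. This step uses $V$ only through $V=-\log\Delta+o(1)$, so it applies equally with $\Gamma$ in place of $\Gamma_L$.\hfill$\square$

\section{Preliminary Results}
\label{app_pre}
\subsection{Standard Gaussian Tools}
\label{app_tools}
Let $\bu,\bu'$ be independent standard Gaussian vectors in $\mathbb{R}^d$, and let $\bu_t=t\bu+\sqrt{1-t^2}\,\bu'$. Let $f,\tilde f$ be real $C^1$ functions that are polynomially bounded together with their gradients.

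(G1) \textit{Poincar\'e inequality}~\cite[Theorem 3.20]{blm}: $\Var(f(\bu))\le\E\|\nabla f(\bu)\|^2$.

(G2) \textit{Covariance identity}~\cite{bgh}: $\mathrm{Cov}(f(\bu),\tilde f(\bu))=\int_0^1\E\langle\nabla f(\bu_t),\nabla\tilde f(\bu)\rangle\,\mathrm{d}t$. By linearity, $\tilde f$ may be complex-valued.

(G3) \textit{Maurey--Pisier inequality}~\cite[Theorem 2.2]{pisier}: $\E e^{f(\bu)-\E f(\bu)}\le\E e^{\pi^2\|\nabla f(\bu)\|^2/8}$.

(G4) \textit{Norm bound}~\cite[Theorem II.13]{ds}: An $a\times b$ matrix $\mathbf{G}$ with independent $\mathcal N(0,1)$ entries satisfies $\Prob(\|\mathbf{G}\|\ge\sqrt a+\sqrt b+t)\le e^{-t^2/2}$ for $t\ge0$. Applied to real and imaginary parts, this gives $\E\|\bX\|^8+\E\|\bY\|^8\le C$ under \textbf{A.1}.

\subsection{Proof of Lemma~\ref{lem_sym}}
\label{app_sym}
\begin{proof}
(a) The change of variables~(\ref{change}) is a bijection from positive triples $(\delta,g,\og)$ onto positive quadruples $(\kappa,x_1,x_2,x_3)$ with $x_1x_2x_3=\alpha\kappa^2$. Its inverse is $g=x_3$, $\og=\kappa/(Mx_3)$, $\delta=x_2/\og$. The diagonal entries of $\bR\bQ_R$, $\bS\bQ_S$, and $\bT\bQ_T$ are
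\begin{equation}
\label{entries}
\frac{L\delta}{\kappa}\,p_{1i},\qquad \frac{p_{2i}}{\og},\qquad \frac{p_{3i}}{g},
\end{equation}
respectively. Hence~(\ref{fixed}) is equivalent to~(\ref{sym}).

The three equations $\sum_ip_{ji}=\kappa$ are solvable exactly when $0<\kappa<\min_j\mathrm{rank}\,\bA_j$. On this interval they determine continuous increasing functions $x_j(\kappa)$, one of which tends to $\infty$ at the right endpoint. The ratio $x_j/\kappa=\big(\sum_ia_{ji}/(1+x_ja_{ji})\big)^{-1}$ is increasing as well. So $x_1x_2x_3/\kappa^2=\kappa\prod_j(x_j/\kappa)$ increases from $0$ to $\infty$ and takes the value $\alpha$ exactly once.

(b) By~(\ref{fixed}), we have $\delta\le\frac\rho L\Tr\bR$, $g/\delta\le\frac1M\Tr\bS$, and $\og\le\frac1M\Tr\bT$. These bounds give $x_j\le C$ for all $j$, and hence $p_{ji}\le\op$ for a constant $\op<1$. Therefore
\[
\kappa=\sum_ix_ja_{ji}(1-p_{ji})\ge(1-\op)x_j\Tr\bA_j\ge cNx_j.
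\]
Multiplying over $j$ gives $\kappa^3\ge cN^3\alpha\kappa^2$, so $\kappa\ge cN$. Also $\kappa\le n_j\le CN$. Finally, $q_j\le\op$, and $q_j\ge\kappa/n_j\ge c$ by the Cauchy--Schwarz inequality.

(c) From~(\ref{entries}) and $[\bQ_T]_{ii}=1-p_{3i}$, we get
\[
\gamma_R=\frac{L\delta^2q_1}{\kappa},\qquad \gamma_S=\frac{gq_2}{\og},\qquad \gamma_T=\frac{\og q_3}{g},\qquad \gamma_{T,I}=\og(1-q_3).
\]
Thus $\Delta_Y=1-q_2q_3$, and
\[
\gamma_R\Gamma=q_1\Big(\frac{(1-q_3)^2q_2}{1-q_2q_3}+q_3\Big)=\frac{q_1(q_2+q_3-2q_2q_3)}{1-q_2q_3}\ge0.
\]
Consequently $(1-\gamma_R\Gamma)\Delta_Y=\Delta$. This identity and~(\ref{Delta}) give $(1-\op)^3\le\Delta\le1-q_2q_3$, so $c\le-\log\Delta\le C$. Since $0\le\psi_T\le\gamma_T$,
\[
0\le\gamma_R(\Gamma-\Gamma_L)\le\frac{q_1q_2q_3}{\kappa(1-q_2q_3)}=O(1/N).
\]
As $1-\gamma_R\Gamma\ge\Delta\ge c$, it follows that $V=-\log\Delta+O(1/N)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem_llt}}
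\label{app_llt}
\begin{proof}
For $p\in[0,1]$ and $|\theta|\le\pi$,
\[
|1-p+pe^{\jmath\theta}|^2=1-2p(1-p)(1-\cos\theta)\le e^{-4p(1-p)\theta^2/\pi^2}.
\]
So the characteristic function $\chi$ of $(B-\mu)/\sqrt\nu$ satisfies $|\chi(t)|\le e^{-2t^2/\pi^2}$ for $|t|\le\pi\sqrt\nu$. By Fourier inversion,
\[
\sqrt\nu\,\Prob(B=k)=\frac1{2\pi}\int_{-\pi\sqrt\nu}^{\pi\sqrt\nu}e^{-\jmath t(k-\mu)/\sqrt\nu}\chi(t)\,\mathrm{d}t\le\sqrt{\pi/8}<1.
\]
If $\nu\to\infty$, Lyapunov's CLT gives $\chi(t)\to e^{-t^2/2}$ for each $t$. By dominated convergence, $\chi(t)\mathbf{1}_{\{|t|\le\pi\sqrt\nu\}}$ converges to $e^{-t^2/2}$ in $L^1(\mathbb R)$. The inversion formula then gives the stated convergence, uniformly in $k$.
\end{proof}

\end{document}
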